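\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Joins of Swan complexes and free actions]
{Joins of Swan complexes and free actions\\ on products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric signature of the join of a Swan complex with itself
annihilates every surgery obstruction. This gives a short proof of
Hambleton's theorem that a product of two finite groups with periodic
cohomology has a free smooth action on some $S^n\times S^n$.
\end{abstract}
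\maketitle

\section*{Introduction}
A product of two finite groups may act freely on a product of two spheres
when neither group can act freely on a sphere. The general form of this
statement was conjectured by E.~Stein \cite{stein} and proved by Hambleton
\cite{hambleton}. In this paper we give a simpler proof, in which all the
groups are treated alike. The method is to write down an algebraic
null-cobordism for a product, instead of computing the group which
contains its surgery obstruction.

\smallskip
Swan \cite{swan} proved that a finite group $G$ with periodic cohomology
acts freely and simplicially on a finite complex of some dimension $r$
which is homotopy equivalent to $S^r$. After taking joins, we may assume
that $r$ is odd and at least $3$. The complex cannot always be replaced by
a sphere. Milnor \cite{milnor} showed that this requires all the
involutions in $G$ to be central, and Madsen, Thomas and Wall \cite{mtw}
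showed that nothing more is required.

Milnor's condition excludes the dihedral group of order $2p$, for $p$ an
odd prime. Stein \cite{stein} found that the product of two copies of this
group nevertheless acts freely on a product of two spheres. Here is the
general result (see \cite{hambleton-unlu} and \cite[\S 10]{survey} for
later work on groups which are not products).

\begin{thma}[Hambleton \cite{hambleton}]
For any two finite groups $G_1$, $G_2$ with periodic Tate cohomology,
there is an integer $n$ and a free smooth action of $G_1\times G_2$ on
$S^n\times S^n$.
\end{thma}

As in \cite{hambleton}, we do surgery on a product of two normal maps. The
obstruction is shown to vanish in that paper by means of a refined Dress
induction theorem, the classification of $2$-hyperelementary periodic
groups, arithmetic calculations of oriented and non-oriented $L$-groups,
and circle bundle transfers. We use none of these. The only surgery
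groups whose values we need are $L_{2k+1}(\bZ)=0$.

By a \emph{Swan complex} for $G$ we mean a finite CW complex $Y$ of odd
dimension $r\geq 3$, with $\pi_1(Y)=G$ and $\widetilde Y\simeq S^r$. The
group $G$ acts trivially on $H_*(\widetilde Y)$ by the Lefschetz theorem,
and $Y$ is an orientable Poincar\'e complex (see \cite{thomas-wall}). The
\emph{join} $Y*Y'=(\widetilde Y*\widetilde Y')/G$ of two Swan complexes
is again a Swan complex, and we call $Y*Y$ a \emph{square}. The new
ingredient is a property of its symmetric signature.

\begin{thmb}
Let $X=Y*Y$ be a square of dimension $n$ for the finite group $G$. For
every group $\Gamma$ and every $x\in L^h_m(\bZ\Gamma)$,
$$\sigma^*(X)\otimes x=0\in L^h_{n+m}(\bZ[G\times\Gamma]).$$
\end{thmb}

The reason is that one end of the join is a lagrangian for the first two
terms of the symmetric structure of $X$, and the product with $x$ involves
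only these two terms. The principle that a product sees only part of a
symmetric structure comes from the work of Clauwens \cite{clauwens} on
almost symmetric forms (see also \cite[\S 6]{mio-ranicki}). Our normal maps
are chosen by the transfer method of \cite[\S 3]{mtw}; we include the
argument because we need their targets to be squares. Apart from Swan's
theorem, we rely only on the foundations of surgery theory, Ranicki's
product formula, and standard facts about transfers and periodic groups.

The same method gives free smooth actions of $G_1\times\dots\times G_k$ on
$(S^n)^k$ for all $k\geq 2$ (see Theorem \ref{thm: more}). For $k=3$, the
smooth structure was determined in \cite[\S 5]{hambleton} only up to
connected sum with the Kervaire sphere.

\section{Products in algebraic surgery}
We recall what we need from Ranicki \cite{ra1}, \cite{ra2}. Manifolds are
smooth, manifolds and Poincar\'e complexes are oriented, and bundle data
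are omitted from the notation for normal maps. Algebraic Poincar\'e
complexes are finitely generated and free, so $L_m$ always means $L^h_m$.
We follow the Koszul sign rule.

For a chain complex $C$ over a ring with involution $A$, write
$$C^{(2)}=C\otimes_A C=\Hom_A(C^{-*},C),$$
and let $T$ interchange the two factors. The $n$-cycles of $C^{(2)}$ are
the chain maps $C^{n-*}\to C$, and two of them are homologous exactly when
they are chain homotopic. A chain map $j\colon C\to D$ induces
$j^{(2)}\colon\theta\mapsto j\theta j^*$. Let $W$ be the free
$\bZ[\bZ/2]$-resolution of $\bZ$ with basis $w_0,w_1,\dots$ and
$\partial w_s=(1+(-1)^sT)w_{s-1}$.

An $n$-dimensional \emph{symmetric Poincar\'e complex} $(C,\varphi)$ is
given by an $n$-cycle $\varphi$ in $\Hom_{\bZ[\bZ/2]}(W,C^{(2)})$, with
terms $\varphi_s=\varphi(w_s)$ of degree $n+s$, such that $\varphi_0$ is a
chain equivalence. For $n$ odd we have
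\begin{equation}\label{eq: sym}
\partial\varphi_0=0,\qquad \partial\varphi_1=(T-1)\varphi_0,\qquad
\partial\varphi_2=-(1+T)\varphi_1 .
\end{equation}
The class of $(C,\varphi)$ in $L^n(A)$ depends only on the homology class
of $\varphi$. Thus we may add any boundary to $\varphi_s$, at the cost of
changing $\varphi_{s+1}$.

An $m$-dimensional \emph{quadratic Poincar\'e complex} $(K,\psi)$ is given
by an $m$-cycle $\psi=\sum w_s\otimes\psi_s$ in
$W\otimes_{\bZ[\bZ/2]}K^{(2)}$ such that $(1+T)\psi_0$ is a chain
equivalence. By surgery below the middle dimension
\cite[Prop.~4.3]{ra1}, every element of $L_m(A)$ has a representative with
$K_r=0$ for $r<\lfloor m/2\rfloor$. Then $K^{(2)}$ is zero below degree
$m-1$, and hence
\begin{equation}\label{eq: quad}
\psi_s=0\ \ (s\geq 2),\qquad \partial\psi_1=0,\qquad
\partial\psi_0=(T-1)\psi_1 .
\end{equation}

The product $L^n(A)\otimes L_m(A')\to L_{n+m}(A\otimes A')$ of
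\cite[\S 8]{ra1} sends $(C,\varphi)$ and $(K,\psi)$ to
$(C\otimes K,\chi)$. Here $(C\otimes K)^{(2)}=C^{(2)}\otimes K^{(2)}$,
with $T$ acting diagonally, and $\chi$ is the cap product of $\varphi$ and
$\psi$, formed with a diagonal approximation $W\to W\otimes W$. The usual
one has $w_0\mapsto w_0\otimes w_0$ and
$w_1\mapsto w_0\otimes w_1+w_1\otimes Tw_0$. If $n$ is odd and
\eqref{eq: quad} holds, this gives
\begin{equation}\label{eq: chi}
\chi_0=\varphi_0\otimes\psi_0+\varphi_1\otimes\psi_1,\qquad
\chi_1=-T\varphi_0\otimes\psi_1,\qquad \chi_s=0\ \ (s\geq 2).
\end{equation}
The products are natural in both rings, and commutative up to sign. We
will show that one of them is zero by the standard lagrangian criterion.

\begin{lemma}\label{lem: lagrangian}
Let $(C,\chi)$ be an $r$-dimensional quadratic Poincar\'e complex, and let
$j\colon C\to D$ be a surjection of free complexes with kernel $E$.
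Suppose that $j^{(2)}\chi_s=0$ for all $s$, and that the resulting map
$(1+T)\chi_0\, j^*\colon D^{r-*}\to E$ is a chain equivalence. Then
$(C,\chi)$ is null-cobordant.
\end{lemma}
\begin{proof}
The first condition makes $(j\colon C\to D,(0,\chi))$ a quadratic pair. Up
to sign and a shift of degrees, its duality map is the given map followed
by the equivalence of $E$ with the mapping cone of $j$. So the pair is
Poincar\'e.
\end{proof}

A finite $n$-dimensional Poincar\'e complex $X$ with a map to $BG$ has a
symmetric signature $\sigma^*(X)\in L^n(\bZ G)$, carried by the chain
complex of its $G$-covering. It is homotopy invariant, natural in $G$, and
defines a homomorphism on the oriented bordism group $\Omega_n(BG)$. A
degree one normal map $f\colon M\to X$ has a surgery obstruction
$\sigma_*(f)\in L_n(\bZ\pi_1(X))$. For $n\geq 5$, this is zero if and only
if $f$ is normally cobordant to a homotopy equivalence (see \cite{wall},
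\cite[\S 7]{ra2}).

\begin{theorem}[{\cite[Prop.~8.1]{ra2}}]\label{thm: product}
If $f_1\colon M_1\to X_1$ and $f_2\colon M_2\to X_2$ are degree one normal
maps, then
$$\sigma_*(f_1\times f_2)=\sigma^*(M_1)\otimes\sigma_*(f_2)
+\sigma_*(f_1)\otimes\sigma^*(X_2),$$
where $\sigma^*(M_1)$ is taken over $\bZ\pi_1(X_1)$.
\end{theorem}
Two of the three terms in Ranicki's statement have been combined here,
using his identity $\sigma^*(M_1)=(1+T)\sigma_*(f_1)+\sigma^*(X_1)$.

We say that $s\in L^n(\bZ G)$ is \emph{negligible} if $s\otimes x=0$ for
all groups $\Gamma$ and all $x\in L_*(\bZ\Gamma)$. The negligible elements
form a subgroup, and by naturality they are preserved by the maps
$\Ind_H^G\colon L^n(\bZ H)\to L^n(\bZ G)$ for $H\subseteq G$.

\section{The symmetric signature of a join}
Let $Y$ be a Swan complex for $G$ of dimension $d-1$, so that $d\geq 4$ is
even and $X=Y*Y$ has dimension $n=2d-1$. The inclusion of the first copy
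of $Y$ gives an exact sequence of free $\bZ G$-complexes
$$0\to E\xrightarrow{\ i\ }C\xrightarrow{\ j\ }D\to 0,$$
where $E=C(\widetilde Y)$, $C=C(\widetilde X)$ and
$D=C(\widetilde X,\widetilde Y)$.

\begin{lemma}\label{lem: join}
The symmetric signature $\sigma^*(X)$ has a representative $(C,\varphi)$
such that
\begin{enumerate}
\item $\varphi_0\, j^*=iu$ for a chain equivalence
$u\colon D^{n-*}\to E$, and
\smallskip
\item $j^{(2)}\varphi_0=0$ and $j^{(2)}\varphi_1=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cell structure of the join gives
$D=C(c\widetilde Y,\widetilde Y)\otimes E$, with the diagonal action,
where $c\widetilde Y$ is the cone. The homology of the first factor is
$\bZ$, generated by a $G$-invariant cycle in the top degree $d$. Tensoring
with this cycle is a homology isomorphism $E_{*-d}\to D$, and therefore a
$\bZ G$-chain equivalence. Together with Poincar\'e duality for $Y$, it
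gives a chain equivalence
$$u\colon D^{n-*}\simeq E^{d-1-*}\simeq E.$$

Let $\varphi$ be the symmetric structure of $X$. Both $\varphi_0j^*$ and
$iu$ induce isomorphisms $H_0(D^{n-*})\to H_0(C)=\bZ$, the first because
$\dim Y<n-1$. Changing the sign of $u$ if necessary, we may assume that
they induce the same one. Now $D^{n-*}\simeq E$, which is free and lies in
degrees $0,\dots,d-1$, while $H_r(C)=0$ for $0<r<n$. So $\varphi_0j^*$ and
$iu$ are chain homotopic, as in the comparison theorem for resolutions.
Since $j^*$ is split injective in each degree, the homotopy extends to a
map of graded modules on $C^{n-*}$. By adding a boundary to $\varphi_0$ we
can therefore arrange that $\varphi_0j^*=iu$. Then
$j^{(2)}\varphi_0=jiu=0$.

By \eqref{eq: sym}, $j^{(2)}\varphi_1$ is now a cycle of degree $2d$ whose
homology class is killed by $1+T$. The lowest homology group of $D$ is the
trivial module $H_d(D)=\bZ$, so
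$$H_{2d}(D^{(2)})=H_d(D)\otimes_{\bZ G}H_d(D)=\bZ,$$
and $T$ acts on this group as $(-1)^d=1$. It follows that
$j^{(2)}\varphi_1$ is a boundary. As $j^{(2)}$ is surjective, we can add a
boundary to $\varphi_1$ to obtain $j^{(2)}\varphi_1=0$. This leaves
$\varphi_0$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $\varphi$ as in Lemma \ref{lem: join}, and represent $x$ by a
complex $(K,\psi)$ satisfying \eqref{eq: quad}. We apply Lemma
\ref{lem: lagrangian} to the product $(C\otimes K,\chi)$ and the map
$J=j\otimes 1\colon C\otimes K\to D\otimes K$. By \eqref{eq: chi} we have
$J^{(2)}\chi_s=0$ for all $s$. It remains to check that
$$\mu=(1+T)\chi_0\, J^*\colon (D\otimes K)^{n+m-*}\to E\otimes K$$
is a chain equivalence. Formulas \eqref{eq: sym}--\eqref{eq: chi} give
$$(1+T)\chi_0=\varphi_0\otimes(1+T)\psi_0+(1+T)\varphi_1\otimes T\psi_1
+\partial(\varphi_1\otimes T\psi_0).$$
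The maps $\varphi_1j^*$ and $(T\varphi_1)j^*$ take their values in $E$,
because $j^{(2)}\varphi_1=0$. Composing with $J^*$, we thus obtain a chain
homotopy
$$\mu\ \simeq\ u\otimes(1+T)\psi_0+v\otimes T\psi_1$$
of maps into $E\otimes K$, where
$v=(1+T)\varphi_1\, j^*\colon D^{n+1-*}\to E$. Both $v$ and $T\psi_1$ are
chain maps.

Now forget the group actions. The source of $v$ has homology $\bZ$ in
degrees $1$ and $d$, its target has homology $\bZ$ in degrees $0$ and
$d-1$, and each is chain equivalent over $\bZ$ to its homology. Since
$d\geq 4$, the map $v$ is null-homotopic over $\bZ$. Hence $\mu$ induces
the same map on homology as the equivalence $u\otimes(1+T)\psi_0$. So
$\mu$ is a homology isomorphism of finite free
$\bZ[G\times\Gamma]$-complexes, and therefore a chain equivalence.
\end{proof}

\begin{remark}
Theorem B is false for arbitrary Swan complexes. Cappell and Shaneson
\cite{cappell-shaneson} showed that the product of $S^3/Q_8$ with the
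Kervaire problem has non-zero surgery obstruction.
\end{remark}

\section{Normal invariants and Sylow subgroups}
The product formula contains the symmetric signature of the domain of a
normal map, so we want this to be negligible too. For a normal map
$f\colon M\to X$ and a subgroup $H\subseteq G=\pi_1(X)$, let
$f(H)\colon M(H)\to X(H)$ be the induced normal map over
$X(H)=\widetilde X/H$. The following is a variant of the results of
Madsen, Thomas and Wall \cite[\S\S 2--3]{mtw}.

\begin{theorem}\label{thm: normal}
Let $G$ be a finite group with periodic cohomology. There is an integer
$c(G)>0$ with the following property. Whenever $n+1$ is a positive
multiple of $c(G)$, there is an $n$-dimensional square $X$ for $G$ and a
degree one normal map $f\colon M\to X$ such that $f(Q)$ is normally
cobordant to a homotopy equivalence $S^n/Q\to X(Q)$ from an orthogonal
space form, for every subgroup $Q$ of prime power order, including $Q=1$.
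\end{theorem}

The proof uses three standard facts.

\smallskip
\noindent\textbf{(a)} \emph{Degrees} (compare \cite[\S 2]{thomas-wall}).
Let $Y'$ and $Y$ be $r$-dimensional Swan complexes for a group $P$. By
obstruction theory, there are $P$-maps $\widetilde Y'\to\widetilde Y$, and
$H^r(Y';\bZ)=\bZ$ acts transitively on their $P$-homotopy classes, a
generator changing the degree by $\pm|P|$. Such maps are therefore
classified by their degrees, which fill one residue class modulo $|P|$.
This class is a unit, as we see by composing with a map in the other
direction and comparing with the identity.

\smallskip
\noindent\textbf{(b)} \emph{Transfers} (see \cite[Chap.~4]{adams}).
An $r$-fold covering $\rho\colon Z'\to Z$ has a stable transfer map,
natural for pull-backs. Its composite with $\rho$ is multiplication by $r$
on $H_*(Z;\bZ)$, and so is a $p$-local stable equivalence for $p\nmid r$.
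Hence $\rho_*\rho^!$ is an automorphism of $h_*(Z)_{(p)}$ for every
homology theory $h_*$. If $Z$ is finite, $\rho_!\rho^*$ is likewise an
automorphism of $h^*(Z)_{(p)}$ for every cohomology theory $h^*$.

\smallskip
\noindent\textbf{(c)} \emph{Normal invariants}
(see \cite{madsen-milgram}, \cite[\S 10]{wall}).
Let $BF$ classify stable spherical fibrations. By Boardman and Vogt
\cite{boardman-vogt}, $BO\to BF$ is an infinite loop map, so there is a
cohomology theory with $h^0(Z)=[Z,F/O]$ and $h^1(Z)=[Z,B(F/O)]$. Let
$\cN(Z)$ be the set of normal cobordism classes of degree one normal maps
to a finite Poincar\'e complex $Z$. It is non-empty if and only if an
obstruction $o(Z)\in h^1(Z)$ is zero, and then $h^0(Z)$ acts freely and
transitively on it. The obstruction and the action are natural for finite
coverings. If $Z$ is a Swan complex, then $h^0(Z)$ is finite: $Z$ is a
rational homology sphere of odd dimension $r$, the space $F/O$ is
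connected and of finite type, and $\pi_r(F/O)$ is finite.

\begin{proof}[Proof of Theorem \ref{thm: normal}]
Let $e$ be the order of $(\bZ/|G|)^\times$. For each prime $p$, choose a
Sylow $p$-subgroup $P$, which is trivial if $p$ does not divide $|G|$.
Since $P$ is cyclic or generalized quaternion
\cite[XII.11.6]{cartan-eilenberg}, it has a fixed-point free unitary
representation of real dimension $4$. Let $V_0$ be the sum of the $e$
Galois conjugates of this representation indexed by $(\bZ/|G|)^\times$.
The eigenvalues on $V_0$ of an element of order $t$ are the primitive
$t$-th roots of unity, with equal multiplicities. So the character of
$V_0$ at an element depends only on its order.

By Swan's theorem, $G$ has a Swan complex of some dimension $q-1$. Put
$c(G)=8e^2q$, and let $n+1=8e^2q\ell$. Let $Y_0$ be the join of $4e\ell$
copies of this Swan complex, and let $X$ be the join of $2e$ copies of
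$Y_0$. Then $X$ is a square of dimension $n$. By (a), there is a $P$-map
$S(q\ell V_0)\to\widetilde Y_0$, and its $2e$-fold join has degree
congruent to $1$ modulo $|P|$. Putting $V=2eq\ell V_0$ and using (a)
again, we obtain a $P$-map
$$a\colon S(V)\to\widetilde X$$
of degree one. Let $\lambda_p\in\cN(X(P))$ be the class of the homotopy
equivalence $a/P$, and let $\rho\colon X(P)\to X$ be the covering. Every
$p$-subgroup is conjugate into $P$, so it is enough to find
$\nu\in\cN(X)$ such that $\rho^*\nu=\lambda_p$ for all $p$.

We first claim that $\rho_1^*\lambda_p=\rho_2^*\lambda_p$, where
$\rho_1,\rho_2\colon X(P)\times_XX(P)\to X(P)$ are the projections. Each
component of the fibre product has the form $X(Q)$, with
$Q=P\cap gPg^{-1}$ for some $g\in G$. On this component, the two
pull-backs are represented by the quotients of the $Q$-maps
$$a\colon S(V)\to\widetilde X\qquad\text{and}\qquad
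ga\colon S({}^gV)\to\widetilde X,$$
where $h\in Q$ acts on ${}^gV$ as $g^{-1}hg$ acts on $V$. These two
representations of $Q$ have the same character, so we may identify them by
a unitary isomorphism. Both maps have degree one, so they are
$Q$-homotopic by (a). This proves the claim.

Since $\rho^*o(X)=0$ for every $p$, it follows from (b) that $o(X)=0$.
Choose $\nu_0\in\cN(X)$, and let $y_p$ be the $p$-primary part of
$\lambda_p-\rho^*\nu_0\in h^0(X(P))$. By (b), there is a $p$-primary
element $z_p\in h^0(X)$ with $\rho_!\rho^*z_p=\rho_!y_p$. By the claim and
the naturality of transfers, the difference $y=y_p-\rho^*z_p$ satisfies
$$\rho_{1!}\rho_1^*\,y=\rho_{1!}\rho_2^*\,y=\rho^*\rho_!\,y=0.$$
Applying (b) to $\rho_1$, we get $y=0$.

Set $\nu=\nu_0+\sum_pz_p$; the sum is finite because $h^0(X)$ is finite.
For each $p$, the element $\delta_p=\lambda_p-\rho^*\nu$ has order prime
to $p$. All the $\lambda_p$ lift to the same element of
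$\cN(\widetilde X)$, namely the class of a degree one homotopy equivalence
$S^n\to\widetilde X$. So all the $\delta_p$ lift to the same element of
$h^0(\widetilde X)$, which is zero since its order is prime to every $p$.
Finally, the degree of $\widetilde X\to X(P)$ is a power of $p$, and (b)
at the other primes shows that $\delta_p=0$.
\end{proof}

The next step is the familiar reduction of bordism classes to Sylow
subgroups (compare \cite[\S 4]{mtw}, and Case A3 in
\cite[\S 5]{hambleton}).

\begin{corollary}\label{cor: negligible}
For $f\colon M\to X$ as in Theorem \ref{thm: normal}, both $\sigma^*(X)$
and $\sigma^*(M)$ are negligible elements of $L^n(\bZ G)$.
\end{corollary}
\begin{proof}
Each covering $X(H)$ is a square, so $\sigma^*(X(H))$ is negligible by
Theorem B. In particular, this holds for $X=X(G)$.

The group $\Omega_n(BG)$ is finite, because $n$ is odd. For a Sylow
$p$-subgroup $P$, let $\alpha$ be the endomorphism which replaces a
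manifold over $BG$ by its covering with fibre $G/P$. By (b), $\alpha$ is
an automorphism of the $p$-primary part, so some power $\alpha^r$ with
$r\geq 1$ is the identity there. The $p$-primary part of $[M]$ is
therefore an integer multiple of $\alpha^r[M]$. This is the class of the
covering of $M$ with fibre $(G/P)^r$, which is a disjoint union of
manifolds $M(Q)$ with $Q\subseteq P$.

Summing over $p$, we see that $[M]$ is an integral combination of the
classes $[M(Q)]$, for $Q$ of prime power order. Since $f(Q)$ is normally
cobordant to a homotopy equivalence, the symmetric signature of $M(Q)$
over $\bZ G$ is $\Ind_Q^G\sigma^*(X(Q))$, which is negligible.
\end{proof}

\section{The proof of Theorem A}
Let $n+1$ be any positive common multiple of $c(G_1)$ and $c(G_2)$, and
let $f_i\colon M_i\to X_i$ be the $n$-dimensional normal map given by
Theorem \ref{thm: normal} for $G_i$. By Theorem \ref{thm: product} and
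Corollary \ref{cor: negligible},
$$\sigma_*(f_1\times f_2)=\sigma^*(M_1)\otimes\sigma_*(f_2)
+\sigma_*(f_1)\otimes\sigma^*(X_2)=0.$$
Hence $f_1\times f_2$ is normally cobordant to a homotopy equivalence
$N\to X_1\times X_2$, where $N$ is a closed smooth manifold. The group
$G_1\times G_2$ acts freely and smoothly on $\widetilde N$.

By the case $Q=1$ of Theorem \ref{thm: normal}, the lifted map
$\widetilde N\to\widetilde X_1\times\widetilde X_2$ is normally cobordant
to a homotopy equivalence
$S^n\times S^n\to\widetilde X_1\times\widetilde X_2$. Since
$L_{2n+1}(\bZ)=0$, surgery on the interior of the normal cobordism turns
it into an $h$-cobordism. So $\widetilde N$ is diffeomorphic to
$S^n\times S^n$, and Theorem A is proved. \qed

\medskip
With one more step we can handle any number of factors.

\begin{theorem}\label{thm: more}
Let $G_1,\dots,G_k$ be finite groups with periodic cohomology, where
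$k\geq 2$. If $n+1$ is a positive common multiple of the $c(G_i)$, then
$G_1\times\dots\times G_k$ has a free smooth action on $(S^n)^k$.
\end{theorem}
\begin{proof}
Since $k$ is a sum of twos and threes, it remains to treat
$G=G_1\times G_2\times G_3$. Choose $f_i\colon M_i\to X_i$ as above, and
make them $2$-connected by surgery. Let $N$ be the manifold just
constructed for $G_2\times G_3$, and let $U$ be a cobordism from $N$ to
$M_2\times M_3$ over $X_2\times X_3$.

By Corollary \ref{cor: negligible}, the surgery obstruction of
$f_1\times 1_{M_2}$ is zero. Hence so is that of
$f_1\times 1_{M_2\times M_3}$, and by cobordism invariance so is that of
$f_1\times 1_N$. Choose normal cobordisms $B$ from $f_1\times 1_{M_2}$ to
a homotopy equivalence, and $B'$ from a homotopy equivalence
$N'\to X_1\times N$ to $f_1\times 1_N$. The union
$$\Phi=B'\cup(f_1\times 1_U)\cup(B\times 1_{M_3})$$
is a normal map which is a homotopy equivalence on the boundary. By Wall's
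realization theorem \cite[\S 10]{wall}, each element of $L_{3n+1}(\bZ G)$
is the obstruction of a normal cobordism between $N'\to X_1\times N$ and
another homotopy equivalence. So we may choose $B'$ and $N'$ such that
$\sigma_*(\Phi)=0$ in $L_{3n+1}(\bZ G)$.

Now pass to $G$-coverings, denoted by tildes. Let $R$ be a normal
cobordism between $\tilde f_1$ and a homotopy equivalence
$a\colon S^n\to\widetilde X_1$. The product $R\times 1_{\widetilde U}$ is
a normal cobordism, relative to the boundary, from
$\tilde f_1\times 1_{\widetilde U}$ to
$$(R\times 1_{\widetilde N})\cup(a\times 1_{\widetilde U})\cup
(R\times 1_{\widetilde M_2\times\widetilde M_3}).$$
The middle piece is a homotopy equivalence. By the additivity of surgery
obstructions, we obtain in $L_{3n+1}(\bZ)$ the relation
$$0=\sigma_*(\widetilde\Phi)
=\sigma_*\bigl(\widetilde B'\cup(R\times 1_{\widetilde N})\bigr)
\pm\sigma_*\bigl((R\times 1_{\widetilde M_2})\cup\widetilde B\bigr)
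\otimes\sigma^*(\widetilde M_3).$$
The last term is zero, because its first factor lies in
$L_{2n+1}(\bZ)=0$. So $\widetilde B'\cup(R\times 1_{\widetilde N})$ has
zero obstruction, and surgery turns it into an $h$-cobordism between
$\widetilde N'$ and $S^n\times\widetilde N$. Therefore $\widetilde N'$ is
diffeomorphic to $(S^n)^3$.
\end{proof}

\end{document}
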